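\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hopf and equilibrium triangulations in all dimensions]
{Hopf triangulations and equilibrium triangulations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57Q15; Secondary: 52B70}
\keywords{Projective spaces, equilibrium triangulations, Hopf triangulations, permuted difference cycles}

\begin{abstract}
Continuing work of Banchoff, K\"uhnel and Spreer, we study triangulations of projective spaces in which the regions where one homogeneous coordinate dominates are subcomplexes. We prove that $\C P^k$ has a perfect equilibrium triangulation if and only if $k\le 2$. Non-existence was known for $k=3$ only. Our obstruction needs neither symmetry nor a computer.

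On the positive side, we construct for every $k$ a Hopf triangulation of $S^{2k-1}$ with $2^{k+1}-1$ vertices, and a nice equilibrium triangulation of $\R P^k$ with $2^k+k+1$ vertices. K\"uhnel and Spreer obtained these for $k\le4$.
\end{abstract}
\maketitle

\section{Introduction}

A projective space of dimension $k$ is covered by $k+1$ balls, or \emph{zones}, according to which homogeneous coordinate has the largest absolute value. In the complex case the zones meet in a $k$-dimensional \emph{central torus}, and the boundary of each zone is a sphere divided into $k$ solid tori. Triangulations respecting these two decompositions are called \emph{equilibrium triangulations} and \emph{Hopf triangulations}, respectively. Banchoff and K\"uhnel \cite{BK} built an equilibrium triangulation of $\C P^2$ from the $7$-vertex torus and one further vertex in each zone. Related constructions for other manifolds are given in \cite{BS,DSa}, and \cite{DSp} discusses other ways of triangulating $\C P^k$.

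The $7$-vertex torus belongs to the family of $(2^{k+1}-1)$-vertex $k$-tori of K\"uhnel and Lassmann \cite{KL1}. K\"uhnel and Spreer \cite{KS} call the corresponding analogue of the Banchoff--K\"uhnel triangulation \emph{perfect}. Their main theorem \cite[Theorem 3.5]{KS} produces a perfect equilibrium triangulation of $\C P^k$ under two assumptions. First, the torus and $k$ of its standard solid tori must extend to a Hopf triangulation on the same vertices. Second, the cyclic shifts of this sphere must not overlap more than they should. Using a census of $15$-vertex spheres, they show that there is no perfect triangulation for $k=3$ \cite[Theorem 3.8]{KS}, and they pose the case $k=4$ as an open problem.

\medskip

We decide both assumptions for all $k$. The first can always be satisfied (Theorem~\ref{thm:hopf}). The second always fails for $k\ge3$, and in fact $\C P^k$ has a perfect equilibrium triangulation only if $k\le2$. More strongly, for $k\ge 3$ every equilibrium triangulation with the K\"uhnel--Lassmann central torus, symmetric or not, has a vertex outside that torus lying in at least $\lfloor (k+1)/2\rfloor$ zones (Theorem~\ref{thm:main}).

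The real case behaves differently. Equilibrium triangulations of $\R P^k$ with only one further vertex per zone were announced for all $k$ by Basak and Sarkar \cite[Theorem 3.24]{BS}. K\"uhnel and Spreer pointed out a gap in the argument, gave constructions for $k\le 4$, and asked about the general case \cite[Question 4.10]{KS}. Theorem~\ref{thm:real} gives a construction for every $k$. Section~\ref{sec:problems} lists what remains open. In particular, we do not decide the conjecture of \cite{KS} that the $k$-cyclic polytopes provide Hopf triangulations.

\section{Hopf triangulations in every odd dimension}\label{sec:hopf}

The \emph{Hopf decomposition} of $S^{2k-1}\subset\C^k$ consists of the sets $A_i=\{z: |z_i|\ge|z_j| \text{ for all } j\}$ and their intersections. A \emph{Hopf triangulation} is a combinatorial triangulation of the sphere in which all $A_i$ are subcomplexes. Here and below this means that one homeomorphism carries the subcomplexes onto the given sets. The intersection of all $A_i$ is the \emph{central torus}. Throughout,
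\[ m=k+1,\qquad n=2^m-1,\qquad e(x)=\exp(2\pi\sqrt{-1}\,x).\]
Standard facts on PL balls and spheres can be found in \cite{RS}.

\medskip\noindent{\bf The central torus and other permcycles.}

A non-empty subset of $\Z_n$ divides the circle $\R/n\Z$ into arcs, its \emph{gaps}. Given positive integers $d_1,\dots,d_r$ with sum $n$, the \emph{permcycle} $\langle d_1,\dots,d_r\rangle$ is the complex whose facets are the sets with gap lengths $d_1,\dots,d_r$ in any order \cite{KL2}. The complex
\[T=\langle 1,2,4,\dots,2^k\rangle\]
is a combinatorial $k$-torus \cite{KL1}. It contains all edges on $\Z_n$ and is invariant under $x\mapsto 2x$. Each of its faces has a gap longer than $n/2$.

For $J\subseteq\{1,\dots,k\}$ let $0=a_0<\dots<a_r=m$ be the elements of $\{0,\dots,m\}\setminus J$. Let $Y_J$ be the permcycle with $2^{a_{s+1}-a_s}-1$ entries equal to $2^{a_s}$, for each $0\le s<r$. Thus $Y_\emptyset=T$, and
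\[Y_{\{j\}}=2^{j-1}\cdot\langle1,1,1,4,8,\dots,2^k\rangle\]
is one of the standard solid tori of \cite{KS}. Cutting binary expansions at the positions $a_s$ shows:
\begin{itemize}
\item[(U)] Each integer $0\le d\le n$ is the sum of exactly one sub-multiset of the entries of $Y_J$.
\end{itemize}
If $J$ has no two consecutive elements, then $Y_J$ arises from $T$ by replacing $2^{j-1},2^j$ with three copies of $2^{j-1}$ for each $j\in J$. Its dimension is then $k+|J|$.

\begin{lem}\label{lem:swap}
Suppose that $J$ has no two consecutive elements. Let $X\subseteq Y_J$ be a subcomplex which contains all vertices and is a $(k+|J|)$-manifold with boundary in $\bigcup_{j\in J}Y_{J\setminus\{j\}}$. Then $X=Y_J$.
\end{lem}

\begin{proof}
Let $G$ be a facet of $X$ and let $v\in G$ separate two gaps of different lengths. For each $j\in J$, three gap lengths of $G\setminus\{v\}$ have $2^{j-1}$ in their binary expansion. For a face of $Y_{J\setminus\{j\}}$ only one does. Hence $G\setminus\{v\}$ is not in $\partial X$, and it lies in a second facet of $X$. By (U), that facet arises from $G$ by exchanging the two gaps. Starting from one facet through a vertex $x$, such exchanges produce all facets of $Y_J$ through $x$.
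\end{proof}

\begin{thm}[Hopf triangulations]\label{thm:hopf}
For every $k\ge1$ there is a Hopf triangulation of $S^{2k-1}$ with $2^{k+1}-1$ vertices and central torus $T$. For $k\ge2$ its $(k+1)$-dimensional pieces are $Y_{\{1\}},\dots,Y_{\{k\}}$.
\end{thm}

We construct a periodic triangulation of $S^{2k-1}\times\R$ and then take a cross-section.

\medskip\noindent{\bf A recursion for periodic complexes.}

A \emph{string of order $a$} is a translation-invariant simplicial complex on $\Z$ which contains all edges $\{t,t+1\}$ and whose simplices have diameter less than $2^a$. Let $K,L$ be strings of orders $a,c$. Their \emph{product} $K\odot L$ consists of the sets $\{x_i+2^ay_i\}_i$, where $x_0\le x_1\le\cdots$ lie in a simplex of $K$ and $y_0\le y_1\le\cdots$ lie in a simplex of $L$. It is a string of order $a+c$, and $\odot$ is associative.

Once $(x_0,y_0)$ is chosen, division with remainder recovers all $(x_i,y_i)$. Hence $K\odot L$ is the quotient of the staircase triangulation \cite{ES} of $|K|\times|L|$ by the translation $(2^a,-1)$. We write $p\odot q$ for the image of a point $(p,q)$. For the same reason, a set $G$ with $\min G=0$ lies in $K\odot L$ if and only if
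\begin{equation}\label{eq:prod}
\begin{gathered}
x\mapsto x\bmod 2^a\text{ is weakly increasing on }G,\\
(G\bmod 2^a)\in K,\qquad \lfloor G/2^a\rfloor\in L.
\end{gathered}
\end{equation}

Let $\widehat K$ consist of all subsets of the sets
\[G\cup\{t,t+1\},\quad\text{where } G\ne\emptyset,\ \ G\cup\{s\}\in K,\ \ \max G\le t<s.\]
This is a string of the same order, and it contains $K$. Applying the operation a second time adds nothing. Indeed, let $G\cup\{s\}\subseteq G'\cup\{t',t'+1\}$, with $G',t',s'$ as in the definition, and let $\max G\le t<s$. If $G\subseteq G'$, then $G\cup\{s'\}\in K$ and $t<s'$. Otherwise $t'\in G$, so $G\cup\{t,t+1\}=G\cup\{s\}$.

\begin{defi}
Let $W_1$ be the path with edges $\{t,t+1\}$. For $b\ge2$ define strings of order $b$ by
\[M_b=\bigcup_{0<a<b}W_a\odot W_{b-a},\qquad W_b=\widehat{M_b}.\]
\end{defi}

For example, the facets of $W_2$ are the sets $\{t,t+1,t+2,t+3\}$, and $M_2$ is its boundary. We have $\widehat{W_b}=W_b$ for all $b\ge1$.

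\begin{lem}\label{lem:meet}
For $0<a<a'<b$,
\[(W_a\odot W_{b-a})\cap(W_{a'}\odot W_{b-a'})=W_a\odot W_{a'-a}\odot W_{b-a'}.\]
\end{lem}

\begin{proof}
We first show by induction on $c\ge2$ that
\begin{equation}\label{eq:half}
G\in W_c,\ \min G=0\quad\Longrightarrow\quad\lfloor G/2\rfloor\in W_{c-1}.
\end{equation}
Let $G\in W_d\odot W_{c-d}$. If $d=1$, use \eqref{eq:prod}. If $d>1$, induction gives $\lfloor G/2\rfloor\in W_{d-1}\odot W_{c-d}\subseteq W_{c-1}$. This settles $G\in M_c$. Any other simplex with minimum $0$ lies in a set $G\cup\{t,t+1\}$ with $G\cup\{s\}\in M_c$, $\min G=0$ and $\max G\le t<s$. The integers $\lfloor t/2\rfloor$ and $\lfloor (t+1)/2\rfloor$ are equal or consecutive, and they lie between $\max\lfloor G/2\rfloor$ and $\lfloor s/2\rfloor$. Since $\widehat{W_{c-1}}=W_{c-1}$, we get \eqref{eq:half}.

Now let $G$ lie in the left-hand side of the lemma, with $\min G=0$, and put $H=G\bmod 2^{a'}\in W_{a'}$. Applying \eqref{eq:half} $a$ times gives $\lfloor H/2^a\rfloor\in W_{a'-a}$. Reduction modulo $2^a$ is weakly increasing on $H$ with image in $W_a$, because this holds for $G$. By \eqref{eq:prod}, $H\in W_a\odot W_{a'-a}$, so $G$ lies in the right-hand side. The other inclusion follows from associativity.
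\end{proof}

\medskip\noindent{\bf The topological type.}

We use the theorem of Shiota and Yokoi \cite{SY} that subanalytically homeomorphic compact polyhedra are PL homeomorphic. All maps below are subanalytic on compact sets, as they are built from PL maps and the function $e$ by algebraic operations, composition, inversion and coning.

Let $\D\subset\C$ be the closed unit disc, and let $V_b=\D^{b-1}\times\R$, with points $(z;h)$. Define $\odot\colon V_a\times V_c\to V_{a+c}$ and a flow $\psi$ on $V_b$ by
\begin{align*}
(z;h)\odot(z';h')&=\big((z_j\,e(2^{a-j}h'))_{0<j<a},\ e(h'),\ z';\ h+2^ah'\big),\\
\psi_s(z;h)&=\big((z_j\,e((2^{b-j}-1)s))_{0<j<b};\ h+(2^b-1)s\big).
\end{align*}
Substitution shows that $\odot$ is associative and that $\psi_s(p\odot q)=\psi_s(p)\odot\psi_s(q)$. Moreover, $\odot$ identifies the quotient of $V_a\times V_c$ by $(h,h')\mapsto(h+2^a,h'-1)$ with the subset $\{|z_a|=1\}$ of $V_{a+c}$. For a string $K$, let $K^t$ be the subcomplex induced on the vertices $\le t$.

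\begin{pro}\label{pro:model}
There are subanalytic homeomorphisms $\Phi_b\colon|W_b|\to V_b$, $b\ge1$, such that:
\begin{enumerate}
\item[(i)] translation by $1$ corresponds to $h\mapsto h+1$;
\item[(ii)] $\Phi_b(p\odot q)=\Phi_a(p)\odot\Phi_{b-a}(q)$ for $p\in|W_a|$, $q\in|W_{b-a}|$;
\item[(iii)] for $s>0$ and $t\in\Z$, the map $\psi_{-s}$ sends $\Phi_b(|W_b^t|)$ into its interior relative to $V_b$.
\end{enumerate}
\end{pro}

\begin{proof}
For $b=1$ take the identity of $\R$. Let $b\ge2$, and put $M=M_b$, $N=2^b-1$ and $S=\partial(\D^{b-1})$.

\emph{Step 1: the boundary.} Formula (ii) defines a homeomorphism of $W_a\odot W_{b-a}$ onto $\{|z_a|=1\}$. By Lemma~\ref{lem:meet}, associativity and induction, two of these maps agree on the intersection of their domains, and they carry it onto $\{|z_a|=|z_{a'}|=1\}$. Together they identify $|M|$ with $\partial V_b$, in accordance with (i).

The preimage of $|(K\odot L)^t|$ in $|K|\times|L|$ is the union of the sets $|K^x|\times|L^y|$ with $x+2^ay\le t$. Thus (iii) passes to each product $W_a\odot W_{b-a}$. These products are closed and invariant under the flow, so (iii) also holds for their union $M$, with interiors taken in $|M|$.

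\emph{Step 2: cross-sections.} Use the coordinates $[y,s]=\psi_s(y;0)$ on $V_b$. Translation by $1$ becomes $[y,s]\mapsto[gy,s+1/N]$, where $g$ is a diagonal unitary map. Since $|M|/\Z$ is compact, the height $h$ differs from the vertex labels by a bounded amount. So each flow line in $|M|$ meets both $|M^t|$ and its complement. Therefore
\[|M^t|=\{[y,s]: y\in S,\ s\le f_t(y)\}\]
for a function $f_t\colon S\to\R$. It is upper semicontinuous because $|M^t|$ is closed, and lower semicontinuous by (iii). Its graph is the frontier of $|M^t|$, namely the subcomplex
\[\Sigma_t=\{G\in M^t: G\cup\{s\}\in M\text{ for some }s>t\}.\]
By \cite{SY}, $\Sigma_t$ is a PL sphere. It has $t$ as a vertex.

\emph{Step 3: the cells of $W_b$.} Deleting $t$ from $\Sigma_t$ leaves a PL ball. The cone $C_t$ from $t$ over this ball is a PL ball with boundary $\Sigma_t$. Let $U_t$ be the cone from $t+1$ over $C_t$. By definition, $W_b=\bigcup_tU_t$.

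Let $Z_t=\{[y,s]:y\in S,\ f_t(y)\le s\le f_{t+1}(y)\}$. It consists of $\Sigma_t$ and the simplices of $M$ with largest vertex $t+1$. For $G\in\Sigma_t$ we have $G\cup\{t+1\}\in M$ or $G\in\Sigma_{t+1}$. Conversely, removing $t+1$ from a simplex of $Z_t$ or of $C_{t+1}$ leaves a simplex of $\Sigma_t$. So the cone from $t+1$ over $\Sigma_t$ is $Z_t\cup C_{t+1}$, and
\begin{equation}\label{eq:bd}
\partial U_t=C_t\cup Z_t\cup C_{t+1}.
\end{equation}

An interior simplex of $C_t$ has the form $G\cup\{t\}\notin\Sigma_t$ with $G\in\Sigma_t$. Near an interior point $p$ of $G$, the sphere $\Sigma_t$ is then contained in $M^{t-1}$. Hence $f_{t-1}=f_t$ there, so $|M^{t-1}|$ and $|M^t|$ coincide near $p$. Thus $G\cup\{t\}\notin M$. It follows that no interior simplex of $U_t$ lies in $M$ either. The interior simplices of $C_t$ and of $U_{t-1}$ have largest vertex $t$. Together with \eqref{eq:bd}, this shows that $|W_b|$ is the disjoint union of $|M|$ and the interiors of all $C_t$ and all $U_t$.

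\emph{Step 4: the cells of $V_b$.} Extend $f_t$ to $\D^{b-1}$ by
\[f_t(\lambda y)=\lambda f_t(y)+(1-\lambda)t/N\qquad(y\in S,\ 0\le\lambda\le1).\]
Then $f_t<f_{t+1}$ off $S$, and translation by $1$ takes the graph $C'_t$ of $f_t$ to $C'_{t+1}$. Let $U'_t$ be the closed region between these graphs. After subtracting $(f_t+f_{t+1})/2$ from the coordinate $s$, it meets each half-plane $\{[\lambda y,s]:\lambda\ge0\}$ in a trapezium or triangle with one side centred at the origin. It is therefore a cone over $C'_t\cup Z_t\cup C'_{t+1}$.

Extend the identification $|M|=\partial V_b$ by coning to $C_0\to C'_0$, and by translation to all $C_t$. Using \eqref{eq:bd}, extend it by coning to $U_0\to U'_0$, and by translation to all $U_t$. By Step 3 the resulting map $\Phi_b$ is bijective. It is a homeomorphism since both families of cells are locally finite. Finally, $\Phi_b(|W_b^t|)=\{[y,s]:s\le f_t(y)\}$, which gives (iii).
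\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Take $b=m$ and the PL sphere $\Sigma=\Sigma_{n-1}$ of Step 2. Simplices of $M_m$ have diameter at most $n$, so the vertices of $\Sigma$ lie in $\{0,\dots,n-1\}$, which we identify with $\Z_n$. Projection along the flow takes $\Sigma$ homeomorphically onto $\partial(\D^k)$, and it takes $\Sigma\cap(W_a\odot W_{m-a})$ onto $\{|y_a|=1\}$. Radial projection takes this set onto $A_a$. Hence $\Sigma$ is a Hopf triangulation, and by \cite{SY} all its pieces have their standard PL types.

By (ii), the central torus is $\Sigma\cap(W_1\odot\dots\odot W_1)$. A facet of this product has successive differences $1,2,\dots,2^k$ in some order. So the central torus is a closed $k$-manifold contained in $T$, and therefore equals $T$. Replacing the $j$th and $(j+1)$st factors by $W_2$ shows in the same way that the $j$th piece of dimension $k+1$ lies in $Y_{\{j\}}$. Its boundary is $T$, so it equals $Y_{\{j\}}$ by Lemma~\ref{lem:swap}.
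\end{proof}

\section{Perfect equilibrium triangulations of $\C P^k$}\label{sec:complex}

The zones of $\C P^k$ are the balls $B_i=\{[z]:|z_i|\ge|z_j|\text{ for all }j\}$, $i\in\Z_m$. An \emph{equilibrium triangulation} has all zones as subcomplexes. It is \emph{perfect} \cite[Definition 3.1]{KS} if its central torus $\bigcap_iB_i$ is $T$, its only other vertices are the centres of the zones, and the maps $x\mapsto x+1$, $x\mapsto-x$, $x\mapsto2x$ extend to automorphisms, the first two fixing the centres and the third permuting them cyclically.

\begin{thm}[Main theorem]\label{thm:main}
Let $k\ge3$. In every equilibrium triangulation of $\C P^k$ whose central torus is isomorphic to $T$, some vertex outside the central torus belongs to at least $\lfloor (k+1)/2\rfloor$ zones.
\end{thm}

The centre of a zone lies in no other zone. Perfect triangulations exist for $k=1,2$ \cite{BK,KS}, so we obtain:

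\begin{cor}
$\C P^k$ has a perfect equilibrium triangulation if and only if $k\le2$.
\end{cor}

For $J\subsetneq\Z_m$ put $X_J=\bigcap_{i\notin J}B_i$. Then
\[X_J\cong\D^{|J|}\times(S^1)^{k-|J|},\qquad X_J\cap X_{J'}=X_{J\cap J'},\qquad\partial X_J=\bigcup_{j\in J}X_{J\setminus\{j\}}.\]
Let $\gamma_j\in H_1(X_\emptyset)$ be the class of a circle along which only the $j$th coordinate rotates. These classes generate $H_1(X_\emptyset)\cong\Z^k$, with the single relation $\sum_j\gamma_j=0$. Those with $j\in J$ span the kernel of $H_1(X_\emptyset)\to H_1(X_J)$.

For the rest of this section we suppose that Theorem~\ref{thm:main} fails. That is, $m\ge4$, $X_\emptyset=T$, and
\begin{equation}\label{eq:hyp}
\text{all vertices of $X_J$ lie in $T$ whenever }|J|\le\lceil m/2\rceil.
\end{equation}
We make no assumption on how $T$ is identified with the central torus. Our first task is therefore to locate the classes $\gamma_j$ in $T$.

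\medskip\noindent{\bf Winding numbers of triangles.}

For $a\in\Z_m$, the position of $x\in\Z_n$ \emph{at level $a$} is the point $e(2^{-a}x/n)$, where $2^{-a}$ is computed modulo $n$. Each level gives a cyclic order on $\Z_n$, and doubling angles leads from level $a+1$ to level $a$. (Sets whose cyclic order is preserved by doubling are familiar from one-dimensional dynamics, see \cite{BuS}.)

For a closed edge path in $T$, let $w_a$ be the winding number about $0$ of the corresponding polygon at level $a+1$. At every level, each simplex of $T$ lies in an open half-circle. So we obtain a homomorphism $w=(w_a)_a\colon H_1(T)\to\Z^m$. Let $\eps_a$, $a\in\Z_m$, be the standard basis of $\Z^m$, and put $\alpha_a=\eps_{a-1}-\eps_a$.

Any three distinct vertices $x,y,z$ form a closed edge path in $T$. Let $o_a=1$ if they are in counterclockwise order at level $a$, and $o_a=0$ otherwise. Doubling reverses the orientation of an inscribed triangle exactly when the triangle contains $0$. Hence $w_a=o_{a+1}-o_a$, that is,
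\begin{equation}\label{eq:w}
w(x,y,z)=\sum_a o_a\alpha_a.
\end{equation}
The triple $(0,1,2)$ is clockwise only at level $1$, so it gives $-\alpha_1$. Its multiples by powers of $2$ give all $-\alpha_a$. Thus $w$ has rank $k$ and is injective. The boundary of a triangle of $X_J$ is null-homologous in $X_J$, so
\begin{equation}\label{eq:span}
\{x,y,z\}\in X_J\quad\Longrightarrow\quad w(x,y,z)\in\sum_{j\in J}\Z\,w(\gamma_j).
\end{equation}

\begin{lem}\label{lem:frame}
After renumbering the zones, $w(\gamma_j)=\pm\alpha_j$ for all $j$.
\end{lem}

\begin{proof}
Consider the facet $F=\{0,1,3,\dots,2^k-1\}$ of $T$, and let $g_s$ be its gap from $2^s-1$ to $2^{s+1}-1$, for $0\le s\le k$. The cyclic order of $F$ is the same at all levels, and $g_s$ has length $2^{(s-a)\bmod m}$ at level $a$. For $a\ne s$, doubling maps $g_s$ at level $a+1$ onto $g_s$ at level $a$. At level $s$ the gap $g_s$ has length $1$ and contains no vertex.

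For a vertex $v\in\Z_n\setminus F$, let $S(v)$ be the set of all $s$ such that $v$ lies in $g_s$ at some level. As the level decreases cyclically, $v$ stays in $g_s$ through level $s+1$ and has left it at level $s$. Hence $|S(v)|\ge2$, and $v$ lies in $g_s$ exactly at the levels in the cyclic interval $(s,s^+]$, where $s^+$ is the successor of $s$ in $S(v)$. By \eqref{eq:w},
\begin{equation}\label{eq:root}
w(2^s-1,\,v,\,2^{s+1}-1)=\eps_s-\eps_{s^+}\qquad(s\in S(v)).
\end{equation}

Since $\partial X_{\{j\}}=T$, there is a unique vertex $v_j\notin F$ with $F\cup\{v_j\}\in X_{\{j\}}$. By \eqref{eq:hyp}, \eqref{eq:span} and \eqref{eq:root}, the set $S(v_j)$ has exactly two elements $s,t$, and $w(\gamma_j)=\pm(\eps_s-\eps_t)$. Regard $S(v_j)$ as a chord of the convex polygon with vertices $0,\dots,k$. The $m$ vectors $w(\gamma_j)$ are minimally dependent, so the $m$ chords form a Hamiltonian cycle.

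Suppose two chords cross, say $S(v_i)=\{s,t\}$ and $S(v_j)=\{s',t'\}$ with $s<s'<t<t'$. The link of $F$ in the $(k+2)$-manifold $X_{\{i,j\}}$ is a graph in which $v_i,v_j$ have degree $1$ and all other vertices have degree $2$. It therefore contains a path from $v_i$ to $v_j$. By \eqref{eq:hyp}, \eqref{eq:span} and \eqref{eq:root}, every vertex $u$ of this path has $S(u)=\{s,t\}$ or $S(u)=\{s',t'\}$. So the path has an edge $uu'$ with $S(u)=\{s,t\}$ and $S(u')=\{s',t'\}$.

The triple $(0,u,u')$ is clockwise exactly when $u\in g_t$ and $u'\in g_{s'}$, that is, at the levels in $(t,t']$. Thus $w(0,u,u')=\eps_{t'}-\eps_t$. This is not in the span of $\eps_s-\eps_t$ and $\eps_{s'}-\eps_{t'}$, contradicting \eqref{eq:span}.

Hence no chords cross. The only Hamiltonian cycle without crossings is the boundary of the polygon.
\end{proof}

From now on we number the zones as in Lemma~\ref{lem:frame}.

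\begin{lem}\label{lem:rigid}
Let $J\subseteq\{1,\dots,k\}$ and $|J|\le\lceil m/2\rceil$. Then $X_J\subseteq Y_J$. If $J$ has no two consecutive elements, then $X_J=Y_J$ and $X_{J+1}=2\cdot Y_J$.
\end{lem}

\begin{proof}
The only relation among the $\alpha_a$ is $\sum_a\alpha_a=0$. By \eqref{eq:w}, \eqref{eq:span} and Lemma~\ref{lem:frame}, a triangle of $X_J$ therefore has the same orientation at all levels $a\notin J$. So a facet $G$ of $X_J$ has the same cyclic order at all these levels, which include level $0$.

Fix $a\notin J$ with $0<a<m$. Write the gap lengths of $G$ at level $0$ as $p_i+2^aq_i$, with $0\le p_i<2^a$. At level $a$ they become $q_i+2^{m-a}p_i$. Both lists sum to $n$. This is a non-singular linear system for $\sum p_i$ and $\sum q_i$, and its solution has
\[\textstyle\sum_ip_i=2^a-1.\]
The same equation holds trivially for $a=0$ and $a=m$. Subtract the equations for two consecutive elements $a<a'$ of $\{0,\dots,m\}\setminus J$. We find that the binary digits of the gap lengths in positions $a,\dots,a'-1$ account for exactly $2^{a'-a}-1$ copies of $2^a$. Cutting the gaps accordingly gives a facet of $Y_J$ containing $G$.

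If $J$ has no two consecutive elements, Lemma~\ref{lem:swap} gives $X_J=Y_J$. Finally, relabel the vertices by $x\mapsto2^{-1}x$ and the zones by $i\mapsto i-1$. This preserves $T$, \eqref{eq:hyp} and the conclusion of Lemma~\ref{lem:frame}. Hence $2^{-1}\cdot X_{J+1}=Y_J$.
\end{proof}

\medskip\noindent{\bf A triangle which is needed twice.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We find disjoint sets $J,J'$ and a triangle in both $X_J$ and $X_{J'}$ whose gaps are all shorter than $n/2$. This contradicts $X_J\cap X_{J'}=T$.

\emph{Case 1: $m$ is even.} Let $J=\{1,3,\dots,m-1\}$ and $J'=J+1$. By Lemma~\ref{lem:rigid},
\[X_J=\langle1,1,1,4,4,4,\dots,2^{m-2},2^{m-2},2^{m-2}\rangle,\qquad X_{J'}=2\cdot X_J.\]
The triangle $\{0,n/3,2n/3\}$ lies in $X_J$. It is invariant under doubling, so it also lies in $X_{J'}$.

\emph{Case 2: $m\ge5$ is odd.} Let $R$ be the sequence $8,32,\dots,2^{m-2}$ and let $r$ be its sum, so that $n=3r+7$. Put
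\[J_0=\{2,4,\dots,m-1\},\qquad J=\{1\}\cup J_0,\qquad J'=J_0+1.\]
Then $J'=\{3,5,\dots,m-2,0\}$ is disjoint from $J$, and $|J|=\lceil m/2\rceil$. The permcycle $Y_{J_0}=\langle1,2,2,2,R,R,R\rangle$ contains all translates of $\{0,\pm(r+2)\}$. Since $2(r+2)\equiv-(r+3)$ modulo $n$, the complex $X_{J'}=2\cdot Y_{J_0}$ contains \emph{every} triangle with gaps $r+1,\,r+3,\,r+3$.

It remains to find \emph{one} such triangle in $X_J$. By Lemma~\ref{lem:rigid}, $X_{J\setminus\{2\}}=\langle1,1,1,4,R,R,R\rangle$. It has a facet with the cyclic gap sequence
\[(1,R,1,1,R,4,R).\]
This simplex extends by one vertex to a facet of $X_J\subseteq Y_J$. The entries of $Y_J$ are seven $1$'s and three copies of $R$. By (U), the new vertex must split the gap $4$, into $1+3$, $3+1$ or $2+2$. In these three cases we group the resulting cyclic sequence as follows:
\begin{align*}
1+3:&\quad(1,R,1,1\mid R,1\mid 3,R),\\
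3+1:&\quad(1,R,1,1\mid R,3\mid 1,R),\\
2+2:&\quad(R,1\mid 1,R,2\mid 2,R,1).
\end{align*}
Each grouping exhibits a triangle with gaps $r+1,\,r+3,\,r+3$. As $r+3<n/2$, the proof is complete.
\end{proof}

\begin{exa}
For $k=3$ the triangle is $\{0,5,10\}$. K\"uhnel and Spreer already noticed it as a defect of their candidate for $\C P^3$. For $k=4$ it is a translate of $\{0,11,20\}\subset\Z_{31}$. This answers Problem (3) in \cite[Section 7]{KS} in the negative.
\end{exa}

\section{The real case: nice triangulations of every $\R P^k$}\label{sec:real}

View $\R P^k$ as the boundary of the $(k+1)$-cube modulo the antipodal map. The zones are the images of the facets. Coning each facet from its centre gives a decomposition into pyramids with $2^k+k+1$ vertices. A combinatorial triangulation is a \emph{nice equilibrium triangulation} if it subdivides this decomposition without further vertices \cite[Definition 4.4]{KS}. As in the construction for $\R P^4$ in \cite{KS}, the subdivision is understood up to PL homeomorphism. For instance, a tetrahedron may have the four vertices of a square.

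\begin{thm}\label{thm:real}
$\R P^k$ has a nice equilibrium triangulation for every $k\ge1$.
\end{thm}

We combine the ``flat'' tetrahedra of \cite{KS} with K\"uhnel's use of chains of subsets to triangulate real projective spaces \cite{Ku}. Staircase triangulations of prisms serve a related purpose in \cite{VZ}.

\begin{proof}
The cases $k\le2$ are in \cite{KS}, so let $k\ge3$.

\emph{Step 1: the $3$-cube.} Label the vertices of the $3$-cube $\pm1,\dots,\pm4$, so that $1,2,3,4$ span a regular tetrahedron and $-x$ is opposite to $x$. Let $H$ be the disc with triangles $\{1,2,3\}$, $\{-1,2,3\}$, $\{1,-2,3\}$, $\{1,2,-3\}$. We use three complexes:
\begin{itemize}
\item $K^+$ is the triangulation of the cube by $\{1,2,3,4\}$ and the four tetrahedra obtained from it by changing one sign;
\item $K$ is the triangulation of the cube given by the join of the edge $\{4,-4\}$ with the hexagon $\partial H$;
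\item $E^+$ is the join of the edge $\{4,-4\}$ with $H$.
\end{itemize}
Put $K^-=-K^+$ and $E^-=-E^+$. Then $K^\pm\subset E^\pm$ and $E^+\cap E^-=K$.

For a face $P$ of the $3$-cube, a subscript $P$ denotes the subcomplex induced on its vertices. If $\dim P\le1$, or if $P$ is a square containing $4$, then $E^+_P=K^+_P=K_P$. For the three squares containing $-4$, the complex $E^+_P$ is a tetrahedron with boundary $K^+_P\cup K_P$. Finally, $E^+$ is a $4$-ball whose boundary consists of $K^+$, $K$ and these three tetrahedra.

\emph{Step 2: the faces of codimension at least two.} Write the vertices of the $(k+1)$-cube as $(x,S)$, where $x$ is a vertex of the $3$-cube and $S$ is a subset of $\Omega=\{1,\dots,k-2\}$. The antipode of $(x,S)$ is $(-x,\Omega\setminus S)$. A face has the form $Q=P\times[A,B]$ with $A\subseteq B\subseteq\Omega$. The complex $\Delta[A,B]$ of chains in the interval $[A,B]$ triangulates the second factor. We use the analogous notation for half-open intervals. For $\dim Q\le k-1$ define
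\[
L_Q=\begin{cases}
K_P\times\Delta[A,B],&A\ne\emptyset,\ B\ne\Omega,\\
K^+_P\times\Delta[\emptyset,B]\ \cup\ E^+_P\times\Delta(\emptyset,B],&A=\emptyset,\ B\ne\Omega,\\
K^-_P\times\Delta[A,\Omega]\ \cup\ E^-_P\times\Delta[A,\Omega),&A\ne\emptyset,\ B=\Omega,\\
P\times\Delta[\emptyset,\Omega],&A=\emptyset,\ B=\Omega.
\end{cases}
\]
In the last case $\dim P\le1$. The antipodal map takes $L_Q$ to $L_{-Q}$.

A product of simplices $\alpha\times\beta$ with vertices in $Q$ belongs to $L_Q$ under exactly the following conditions.
\begin{itemize}
\item If $\beta$ contains both $\emptyset$ and $\Omega$: always.
\item If $\beta$ contains $\emptyset$ but not $\Omega$: when $\alpha\in K^+$.
\item If $\beta$ contains $\Omega$ but not $\emptyset$: when $\alpha\in K^-$.
\item If $\beta$ contains neither: when $\alpha\in K$, or $\alpha\in E^+\setminus K$ and $A=\emptyset$, or $\alpha\in E^-\setminus K$ and $B=\Omega$.
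\end{itemize}
It follows that $L_Q\cap L_{Q'}=L_{Q\cap Q'}$.

We claim that $L_Q$ is a PL ball of dimension $\dim Q$, whose boundary is the union of the $L_{Q'}$ over the facets $Q'$ of $Q$. Up to the antipodal map, $L_Q$ is an ordinary linear subdivision of $Q$ unless $A=\emptyset\ne B\ne\Omega$ and $E^+_P\ne K^+_P$. In that case put $Z=\Delta[\emptyset,B]$ and $Z'=\Delta(\emptyset,B]$. The complex $Z'$ is the barycentric subdivision of a simplex, and it is a ball of full dimension in $\partial Z$. So $K^+_P\times Z$ and $E^+_P\times Z'$ are balls of dimension $\dim Q$. They meet in $K^+_P\times Z'$, which is a ball of full dimension in both boundaries. Hence their union is a ball. By Step 1, its boundary consists of
\begin{align*}
&K^+_{P'}\times Z\ \cup\ E^+_{P'}\times Z'&&\text{for the facets $P'$ of $P$},\\
&K^+_P\times\Delta[\emptyset,B\setminus\{i\}]\ \cup\ E^+_P\times\Delta(\emptyset,B\setminus\{i\}]&&\text{for }i\in B,\\
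&K_P\times\Delta[\{i\},B]&&\text{for }i\in B.
\end{align*}
These are the required complexes $L_{Q'}$.

\emph{Step 3: the sphere.} Give every product its staircase triangulation, using the order of the integers on the first factor and inclusion on the second. The antipodal map reverses both orders, so it is simplicial. For each facet of the $(k+1)$-cube, add the cone from a new vertex over its triangulated boundary. By Step 2 the balls $L_Q$ have the same incidences as the faces $Q$. Coning cell by cell, one antipodal pair at a time, gives an equivariant PL homeomorphism with the boundary of the cube. Under it, every pyramid is a subcomplex.

\emph{Step 4: the quotient.} Antipodal vertices lie in no common facet of the cube, so they are not adjacent. The quotient is therefore a combinatorial triangulation of $\R P^k$, provided that no vertex $u$ is adjacent to both $v$ and $-v$. This condition is symmetric in $u$ and $v$, and it holds if either is the centre of a facet.

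Suppose it fails for $u=(x,S)$ and $v=(y,S')$. Then $S$ is comparable with both $S'$ and $\Omega\setminus S'$. So one of $S,S'$ is $\emptyset$ or $\Omega$, and by symmetry we may assume $S=\emptyset$. Note that no edge of $K^+$ joins two negative vertices or two opposite vertices.

If $S'\ne\emptyset,\Omega$, then $\{x,y\}$ and $\{x,-y\}$ lie in $K^+$, and the staircase rule gives $x\le-|y|$. This forces $x=-|y|$. But then $\{x,-x\}\in K^+$, which is false.

Otherwise we may assume $S'=\emptyset$. Then $\{x,y\}$ is an edge of $K^+$, so $x\ne-y$. Since $(x,\emptyset)$ is adjacent to $(-y,\Omega)$, the pair $\{x,-y\}$ is an edge of the $3$-cube with $x<-y$. Such an edge joins vertices of different signs. So $x$ and $y$ are both negative, which is again impossible.
\end{proof}

\section{Open problems}\label{sec:problems}

\begin{enumerate}
\item Is the boundary of the $k$-cyclic polytope $\operatorname{kC}(1,2,\dots,2^{k-1};n)$ a Hopf triangulation, as conjectured in \cite[Conjecture 2.8]{KS}?

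\smallskip\noindent Theorem~\ref{thm:hopf} attains the number of vertices predicted by this conjecture. It asserts neither polytopality nor cyclic symmetry.

\item How many vertices does an equilibrium triangulation of $\C P^k$ with central torus $T$ need? Is the number $\lfloor (k+1)/2\rfloor$ in Theorem~\ref{thm:main} best possible for every $k$?

\item Does every $\R P^k$ have a nice equilibrium triangulation which is linear on each pyramid?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BK} T. F. Banchoff and W. K\"uhnel, \emph{Equilibrium triangulations of the complex projective plane}, Geom. Dedicata 44 (1992), 313--333.
\bibitem{BS} B. Basak and S. Sarkar, \emph{Equilibrium and equivariant triangulations of some small covers with minimum number of vertices}, arXiv:1306.1568.
\bibitem{BuS} S. Bullett and P. Sentenac, \emph{Ordered orbits of the shift, square roots, and the devil's staircase}, Math. Proc. Cambridge Philos. Soc. 115 (1994), 451--481.
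\bibitem{DSa} B. Datta and S. Sarkar, \emph{Equilibrium triangulations of some quasitoric 4-manifolds}, arXiv:1507.07071.
\bibitem{DSp} B. Datta and J. Spreer, \emph{Simplicial cell decompositions of $\mathbb{CP}^n$}, arXiv:2401.09891.
\bibitem{ES} S. Eilenberg and N. Steenrod, \emph{Foundations of Algebraic Topology}, Princeton University Press, 1952.
\bibitem{Ku} W. K\"uhnel, \emph{Minimal triangulations of Kummer varieties}, Abh. Math. Sem. Univ. Hamburg 57 (1987), 7--20.
\bibitem{KL1} W. K\"uhnel and G. Lassmann, \emph{Combinatorial $d$-tori with a large symmetry group}, Discrete Comput. Geom. 3 (1988), 169--176.
\bibitem{KL2} W. K\"uhnel and G. Lassmann, \emph{Permuted difference cycles and triangulated sphere bundles}, Discrete Math. 162 (1996), 215--227.
\bibitem{KS} W. K\"uhnel and J. Spreer, \emph{Hopf triangulations of spheres and equilibrium triangulations of projective spaces}, arXiv:2309.12728.
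\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.
\bibitem{SY} M. Shiota and M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.
\bibitem{VZ} L. Venturello and H. Zheng, \emph{A new family of triangulations of $\R P^d$}, arXiv:1910.07433.
\end{thebibliography}
\end{document}
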